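# Metric growth in Liouville quantum gravity: the driving measure in pure gravity, and singularity for every other γ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat and Falconet proposed a generator for the field on the boundary of a growing Liouville quantum gravity (LQG) metric ball, assuming that the growth is driven by the chaos $e^{-\xi h}$. For $\gamma=\sqrt{8/3}$ they showed that a free-field measure solves its invariance equation. We prove the assumption for $\gamma=\sqrt{8/3}$. This constructs their nonsymmetric diffusion and gives an explicit invariant probability measure for its rescaled version. We also prove a converse: for every other $\gamma\in(0,2)$, the boundary field is singular with respect to the free field.

## 1. Results

### Setting

Let $\gamma\in(0,2)$, $Q=\gamma/2+2/\gamma$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension. Let $\Phi$ be an $\alpha$-quantum cone, $\alpha<Q$, with law $\mathbf P$ and LQG metric $D$. The σ-finite whole-plane field of [DF], with singularity $-\alpha\log|\cdot|$, is this surface with a Haar-distributed scale. The processes studied below do not depend on that scale.

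Let $U_t\subset\hat{\mathbb C}$ be the component containing $\infty$ of the complement of the closed ball of radius $t$ about $0$. Let $f_t:\mathbb D\to U_t$ be conformal, with $f_t(z)\sim R_t/z$ at $0$ and $R_t>0$. Put $a=2Q-\alpha$. Then
$$\psi_t:=\Phi\circ f_t+Q\log|f_t'|=\phi_t+h_t-a\log|\cdot|,\tag{1.1}$$
where $\phi_t$ is a Dirichlet Gaussian free field (GFF) and $h_t$ is an independent harmonic function on $\mathbb D$.

Write $\mathbb U=\partial\mathbb D$, $v_w(z)=z\frac{w+z}{w-z}$ and $\mathcal P(z,w)=\Re\frac{w+z}{w-z}$. The *driving measure* is the measure $M$ on $(0,\infty)\times\mathbb U$ in the Loewner–Kufarev equation
$$df_t=-f_t'\int_{\mathbb U} v_w\,M(dt,dw).$$
Its time marginal is the capacity $d\log R_t$.

We give harmonic functions the locally uniform topology and write $h=h^\circ+m$, with $m=h(0)$. Let $\rho_0$ be the centered Gaussian law of $h^\circ$ with covariance $-2\log|1-z\bar z'|$. This is the harmonic part of the Neumann GFF. For $\rho_0\otimes dm$-a.e. $h$, define
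$$\mu_h(dw)=\lim_{r\uparrow1}(1-r^2)^{\xi^2}e^{-\xi h(rw)}|dw|,\qquad L(h)=\lim_{r\uparrow1}\int_{\mathbb U}(1-r^2)^{\gamma^2/4}e^{\gamma h(rw)/2}|dw|.$$

A *cylinder function* is $F(h)=\varphi(\langle h,\vartheta_1\rangle,\dots,\langle h,\vartheta_n\rangle)$ with $\varphi\in C_c^\infty(\mathbb R^n)$ and $\vartheta_i\in C_c^\infty(\mathbb D)$. It is *admissible* if some $\vartheta_i$ has nonzero integral. Put
$$\hat\vartheta(w)=\langle\mathcal P(\cdot,w),\vartheta\rangle,\qquad B_wh=-2\Re(v_w\partial_zh)+a\mathcal P(\cdot,w)-Q\Re v_w'.$$
The operator $\mathcal L_{-a,-Q,\beta}$ of [DF] is
$$\mathcal L_\beta F=\int_{\mathbb U}\Big(\sum_i\langle B_wh,\vartheta_i\rangle\partial_i\varphi+\frac12\sum_{i,j}\hat\vartheta_i\hat\vartheta_j\,\partial_{ij}\varphi\Big)\mu_h(dw)-\beta\sum_i\langle1,\vartheta_i\rangle\partial_i\varphi .$$

### Previous results

The main theorem of [DF] gives sufficient conditions for a free-field measure to solve the invariance equation. For growth from a typical point ($\alpha=\gamma$), they hold only when $\gamma=\sqrt{8/3}$ and $\beta=0$. The theorem then reads
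$$\int\mathcal L_0F\,d\rho=0\quad\text{for admissible }F,\qquad \rho:=e^{\xi m}\rho_0(dh^\circ)\,dm.\tag{1.2}$$
Three questions are left open there.

- Is $M$ actually given by $\mu_{h_t}$? Even its absolute continuity in time is assumed.
- Is there a process with generator $\mathcal L_0$?
- Can another potential give an invariant measure, in particular for other $\gamma$?

Miller and Sheffield [MS1] constructed quantum Loewner evolution (QLE) in capacity time, as a subsequential limit driven by normalized chaos measures. In [MS2, MS3] they showed that a different construction, in quantum natural time, gives the $\sqrt{8/3}$-LQG metric balls, and that the unexplored region is a quantum disk.

Ang and Mithal [AM] recently extended the natural-time construction. They list the agreement of the two constructions as open, and note that the QLE dynamics remain unproved for the natural-time process. For general $\gamma$, Ang and Gwynne [AG] prove Markov properties for cuts along metric balls. To my knowledge, it was not known whether the boundary field is then absolutely continuous with respect to the free field.

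### New results

Let $(P_t)$ be the transition kernels of $(h_t)$, defined in Section 2. The LQG metric is defined up to a deterministic factor.

**Theorem 1.** *Let $\gamma=\alpha=\sqrt{8/3}$, so that $\xi=1/\sqrt6$. For one normalization of the metric, the following hold.*

*(a) Almost surely, $M(dt,dw)=\mu_{h_t}(dw)\,dt$.*

*(b) The continuous Markov process $(h_t)$ solves the martingale problem for $\mathcal L_0$. It also does so, with infinite lifetime, from $\rho$-a.e. initial condition.*

*(c) The measure $\rho$ is excessive but not invariant:*
$$\rho-\rho P_s=2\pi\xi\int_0^s\mathrm{Law}(h_t)\,dt.$$
*For admissible $F$, we have $t^{-1}(P_tF-F)\to\mathcal L_0F$ in $L^1(\rho)$ as $t\downarrow0$.*

*(d) The stationary process $\hat h_u=h_{e^u}-u/\xi$ solves the martingale problem for $\mathcal L_{1/\xi}$. Its law at each time is the probability measure*
$$\varpi(dh)=\frac{\lambda}{\pi\xi}\,L(h)\,e^{-\lambda L(h)}\rho(dh),\qquad\lambda=\frac{\Gamma(1/3)^3}{8\pi^2},$$
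*and $\int\mathcal L_{1/\xi}F\,d\varpi=0$ for every cylinder function $F$.*

By (c), the nonsymmetric Dirichlet form computed in [DF] is that of the actual metric growth. By (a), this growth is driven in capacity time by $\mu_h/|\mu_h|$, as in the QLE$(8/3,0)$ dynamics of [MS1].

**Theorem 2.** *Let $\gamma\in(0,2)\setminus\{\sqrt{8/3}\}$ and $\alpha<Q$.*

*(a) For every $t>0$, the law of $h_t^\circ$ is singular with respect to $\rho_0$.*

*(b) For every probability measure $\rho'\ll\rho_0\otimes dm$, we have $\rho'P_t\perp\rho_0\otimes dm$ for a.e. $t>0$. In particular, no nonzero σ-finite measure with a density with respect to $\rho_0\otimes dm$ is invariant, or even excessive, for the metric growth.*

I do not prove uniqueness for the martingale problem, so the identification with capacity-time QLE remains open. Nor do I identify $M$ for $\gamma\neq\sqrt{8/3}$.

The one-time law in Theorem 1(d) follows fairly directly from [MS2, MS3, ARS]. The main work is in Theorem 1(a) and Theorem 2. The first uses Shamov's idea [Sha] of recognizing a chaos from its behavior under Cameron–Martin shifts, applied here to a Revuz measure. The second uses Sheffield's method [She] of zooming in at a quantum-typical boundary point.

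## 2. Preliminaries

We use the following standard facts.

**(F1) Metric and area** [DDDF, DFGPS, GM1, GM2, DMS]. For a field that is locally a GFF plus a continuous function, the LQG metric is a length metric inducing the Euclidean topology. Lengths and the area measure $\mathcal A$ are locally determined by the field and invariant under LQG coordinate changes. Adding a continuous function $k$ multiplies the length and area elements by $e^{\xi k}$ and $e^{\gamma k}$ (Weyl scaling). A singularity $-b\log|\cdot|$ is at finite distance if $b<Q$ and at infinite distance if $b>Q$.

**(F2) The cone** [DMS, §4]. Write $\Phi_r(0)$ for circle averages. The process $\mathcal X_s=\Phi_{e^s}(0)+Qs$ is a Brownian motion with drift $Q-\alpha$ coming from $-\infty$. In the *level-$b$ embedding* it first hits $b$ at $s=0$. In that embedding, given the field on $\mathbb D$, the field $\Phi+\alpha\log|\cdot|$ outside $\overline{\mathbb D}$ is a GFF. The law of the cone is invariant under rotations and, up to embedding, under adding constants. Hence
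$$(h_{ct})_{t>0}\overset d=(h_t+\xi^{-1}\log c)_{t>0}.\tag{2.1}$$

**(F3) Local sets** [GM3, Lemma 2.1], [MS0, Proposition 6.5]. Filled metric balls at stopping times are local sets. Thus (1.1) holds at positive finite stopping times, with $\phi_t$ independent of the past. Until $z$ is swallowed, the conditional mean $H_t(z)$ of $\Phi(z)+\alpha\log|z|$ is a continuous local martingale. Its brackets are $d\langle H(z),H(z')\rangle_t=-dG_{U_t}(z,z')$, where $G$ denotes the Green function. For the cone, one applies these statements in the level-$b$ embedding once the filled ball contains $\overline{\mathbb D}$, and lets $b\to-\infty$.

Since $D$ is a proper length metric, $U_t$ is strictly decreasing and $\bigcup_{s>t}U_s=U_t$. Also, the interior of $\{D(0,\cdot)\ge t\}$ is $\{D(0,\cdot)>t\}$. So $U_t$ is Carathéodory continuous, and $M$ exists by Loewner–Kufarev theory [P, Chapter 6].

### Growth from the boundary

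Let $\psi=\phi+h-a\log|\cdot|$, with $\phi$ a Dirichlet GFF independent of $h$. Let $\mathsf d_\psi(z)$ be the infimum of the $\psi$-lengths of paths from $z$ that tend to $\mathbb U$. Let $V_\delta(\psi)$ be the component of $\{0\}\cup\{\mathsf d_\psi>\delta\}$ containing $0$.

When $\mathsf d_\psi$ is finite, these domains form a Loewner chain and their complements are local sets. Let $\nu^\psi_\delta$ be the driving measure up to time $\delta$, projected to $\mathbb U$. Uniformizing $V_\delta(\psi)$ gives a new field of the form (1.1). We define $P_\delta(h,\cdot)$ as the law of its harmonic part.

For the cone, (F1) gives, at fixed times and at stopping times,
$$\mathsf d_{\psi_t}=D(0,f_t(\cdot))-t,\quad V_\delta(\psi_t)=f_t^{-1}(U_{t+\delta}),\quad \nu_\delta^{\psi_t}=M((t,t+\delta]\times\cdot).\tag{2.2}$$
So $(h_t)$ is Markov with kernels $P_\delta$.

Let $\omega_\psi(\delta)$ be the supremum of the Euclidean diameters of paths of $\psi$-length at most $\delta$. If $\omega_\psi(2\delta)\le\kappa\le1/2$, then $V_\delta(\psi)\supset(1-\kappa)\mathbb D$, and so $|\nu^\psi_\delta|\le2\kappa$. Moreover, almost surely,
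$$\omega_{\psi_t}(\delta)\to0\quad\text{as }\delta\to0,\text{ locally uniformly in }t>0.\tag{2.3}$$
Indeed, paths of small $D$-length have uniformly small spherical diameter. Beurling's estimate for the univalent map $1/f_t$ gives $\operatorname{diam}(1/f_t)(\eta)\ge cR_t^{-1}(\operatorname{diam}\eta)^2$ for every path $\eta$ in $\mathbb D$.

The next lemma is the computation of [DF, §3], without their absolute continuity assumption.

**Lemma 3.** *For all $\gamma$ and $\alpha$, the process $(h_t)$ is continuous, and*
$$d\langle h_t,\vartheta\rangle=dN_t^\vartheta+\int_{\mathbb U}\langle B_wh_t,\vartheta\rangle M(dt,dw),\qquad d\langle N^{\vartheta_1},N^{\vartheta_2}\rangle_t=\int_{\mathbb U}\hat\vartheta_1\hat\vartheta_2\,M(dt,dw),$$
*where the $N^\vartheta$ are continuous local martingales. After any time $t_0>0$, the process $m_t=h_t(0)$ is, in capacity time, a Brownian motion with drift $Q-\alpha$.*

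*Proof.* We have
$$h_t-a\log|\cdot|=(H_t-\alpha\log|\cdot|)\circ f_t+Q\log|f_t'|.$$
After localization, $H_t$ is a square-integrable martingale with values in $L^2$ of a fixed relatively compact open subset of $U_t$. Its coordinates are continuous, so it is continuous in $L^2$. By harmonicity it is continuous locally uniformly.

The push-forward of $\vartheta$ by $f_t$ is continuous and of finite variation, so the product rule applies. By Loewner's equation, the finite-variation part of the right side above is
$$-\int_{\mathbb U}\big(2\Re\big(v_w\partial_z(h_t-a\log|\cdot|)\big)+Q\Re v_w'\big)M(dt,dw)=\int_{\mathbb U} B_wh_t\,M(dt,dw).$$
The bracket follows from (F3) and Hadamard's formula [DF, §3.2]: at the points $f_t(z),f_t(z')$,
$$-dG_{U_t}=\int_{\mathbb U}\mathcal P(z,w)\mathcal P(z',w)M(dt,dw).$$
Finally, take $\vartheta$ radial with integral $1$. Then $\hat\vartheta=1$ and $\langle B_wh,\vartheta\rangle=a-Q$. ∎

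## 3. The one-time law in pure gravity

In Sections 3–5 we take $\gamma=\alpha=\sqrt{8/3}$. Then $\xi=Q-\gamma=\gamma/4$.

Let $\mathbf{Sph}$ be the infinite measure on quantum spheres marked at $0$ and $\infty$, with a rotation-invariant embedding. Let $T=D(0,\infty)$. For $t<T$, define $h_t$ by (1.1) with $a$ replaced by $\gamma$. We use two known results.

**(I1)** [MS2, MS3], with the identification of metrics in [GM1]. On $\{T>t\}$, given its boundary length $L_t$, the surface $(U_t,\Phi,\infty)$ is an area-weighted quantum disk with a point sampled from its area measure. The process $(L_{T-s})_s$ is an excursion of a $3/2$-stable continuous-state branching process.

**(I2)** [ARS, Theorem 3.4]. Embed the quantum disk with one interior marked point in $(\mathbb D,0)$, with a uniform rotation. Its field is $\phi+h-\gamma\log|\cdot|$, where $h$ has law proportional to $e^{-\xi m}\rho_0(dh^\circ)dm$. We normalize boundary length to equal $L(h)$.

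**Lemma 4.** *The metric can be normalized so that, with $\lambda$ as in Theorem 1,*
$$\mathbf P(h_t\in dh)=\frac{\lambda}{\pi\xi}\,t^{-3}Le^{-\lambda L/t^2}\rho(dh),\qquad\text{and hence}\qquad\int_0^\infty\mathbf P(h_t\in\cdot)\,dt=\frac{\rho}{2\pi\xi}.\tag{3.1}$$

*Proof.* The excursion measure in (I1) has occupation density proportional to $L^{-3/2}$. Started from $L$, the branching process dies by time $t$ with probability $e^{-\lambda L/t^2}$, for some $\lambda>0$. By its Markov property and scaling,
$$\mathbf{Sph}(L_t\in dL,\,T>t)=Ct^{-3}Le^{-\lambda L/t^2}L^{-3/2}dL.$$
Under the measure in (I2), the law of $L$ is proportional to $L^{-3/2}dL$. Therefore
$$\mathbf{Sph}(h_t\in dh,\,T>t)=C't^{-3}Le^{-\lambda L/t^2}e^{-\xi m}\rho_0(dh^\circ)\,dm.$$

We now pass to the cone. Normalize $\mathbf{Sph}(\sup\mathcal X\ge b)=e^{-2\xi b}$, restrict to this event, and use the level-$b$ embedding. By their definitions [DMS, §4], the sphere and the cone then differ only in total mass and in the drift of $\mathcal X$ after time $0$. This drift is $-\xi$ for the sphere and $\xi$ for the cone. So $d\mathbf P=e^{2\xi\mathcal X_s}d\mathbf{Sph}$ on the σ-field generated by the field in $\{|z|\le e^s\}$, for $s>0$.

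Let $E=\{\overline{\mathbb D}\subset U_t^c\subset e^s\mathbb D\}$. The event $E$, and $h_t$ on $E$, are measurable with respect to this σ-field, since $h_t$ is determined by $\psi_t$ near $\mathbb U$. Under $\mathbf{Sph}$, on $E$ and given the exploration up to time $t$, the variable $\mathcal X_s$ is Gaussian. Its variance is $u=s-\log R_t$ and its mean is $m_t-\xi u$. So the conditional mean of $e^{2\xi\mathcal X_s}$ is $e^{2\xi m_t}$. Letting $s\to\infty$ and then $b\to-\infty$ gives
$$\mathbf P(h_t\in dh)=C_0\,2\lambda t^{-3}Le^{-\lambda L/t^2}\rho(dh)$$
for some $C_0\in(0,\infty)$. The integral over $t$ is $C_0\rho$. Multiplying the metric by a constant multiplies $C_0$ by that constant, so we may arrange $C_0=1/(2\pi\xi)$.

It remains to compute $\lambda$. Since $L(h)=e^{2\xi m}L(h^\circ)$, the total mass is
$$1=\frac{\Gamma(3/2)}{2\pi\xi^2\sqrt\lambda}\int L^{-1/2}d\rho_0.$$
Remy's formula [R] states that
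$$\int(L/2\pi)^pd\rho_0=\frac{\Gamma(1-p\gamma^2/4)}{\Gamma(1-\gamma^2/4)^{p}},\qquad p<4/\gamma^2.$$
Taking $p=-1/2$ gives $\lambda=\Gamma(1/3)^3/(8\pi^2)$. ∎

We keep this normalization. Let $\mathbf N$ be the σ-finite law of $\psi=\phi+h-a\log|\cdot|$ when $h\sim\rho$. By (3.1),
$$\mathbf N=2\pi\xi\int_0^\infty\mathrm{Law}(\psi_t)\,dt.\tag{3.2}$$

## 4. Proof of Theorem 1(a)

Define the Revuz measure $\Pi$ on pairs $(h,w)$ by
$$\Pi[F]=\mathbf E\int F(h_t,w)\,M(dt,dw).$$
By Lemma 3, $m_t$ is a Brownian motion with drift $\xi$ in capacity time. By (2.1), $m_{t_0}\to-\infty$ in probability as $t_0\to0$. Hence the $m$-marginal of $\Pi$ is $\xi^{-1}dm$. The Brownian description also shows that the capacity elapsed between the first and last visits of $m_t$ to a bounded interval has finite mean.

### 4.1 Comparing small hulls

**Lemma 5.** *Let $O$ be an open disk of radius less than $1/2$ centered on $\mathbb U$. Let $\chi\ge0$ be continuous on $\mathbb U$ and supported in $O$, and let $\varepsilon>0$. There is $\kappa_0>0$ with the following property.*

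*Suppose two radial Loewner chains in $\mathbb D$ have terminal domains $V,V'$ and projected driving measures $\nu,\nu'$. If $|\nu|+|\nu'|\le\kappa_0$ and $\partial V\cap V'\cap O=\emptyset$, then*
$$\nu(\chi)\le\nu'(\chi)+\varepsilon(|\nu|+|\nu'|).$$

*Proof.* Let $G_V$ be the Green function of $V$ with pole at $0$, extended by zero. The function $u_V=-\log|\cdot|-G_V$ is nonnegative on $\mathbb D$ and harmonic on $V$, and $u_V(0)=|\nu|$. We claim that
$$u_V(z)\le\frac{32|\nu|}{1-|z|},\qquad\tfrac12\le|z|<1.\tag{4.1}$$
Let $r=1-\eta=\operatorname{dist}(0,\partial V)$. Composing with a Koebe function and using the quarter theorem gives $e^{-|\nu|}\le4r/(1+r)^2$. Hence $\eta^2\le4|\nu|$. If $1-|z|\ge2\eta$, then (4.1) follows from Harnack's inequality in $r\mathbb D$. Otherwise $u_V(z)\le2(1-|z|)\le8\eta^2/(1-|z|)$. This proves the claim.

Suppose the lemma fails along a sequence with $\epsilon_n=|\nu_n|+|\nu_n'|\to0$. Pass to a subsequence so that $\nu_n/\epsilon_n\to\sigma$ and $\nu_n'/\epsilon_n\to\sigma'$. Then $\sigma(\chi)\ge\sigma'(\chi)+\varepsilon$.

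Loewner's equation writes $u_V(z)$ as the integral of $\mathcal P(g_s(z),w)$ against the driving measure, where the $g_s$ are the uniformizing maps of the chain. These maps tend to the identity locally uniformly, so
$$(u_{V_n}-u_{V_n'})/\epsilon_n\to\int\mathcal P(\cdot,w)(\sigma-\sigma')(dw).$$

Consider $y_n=(G_{V_n'}-G_{V_n})^+/\epsilon_n$ on $O$. It is continuous and vanishes off $V_n'$. On $V_n'\cap O$ it is the positive part of a harmonic function, by hypothesis. So $y_n$ is subharmonic on $O$.

Nonnegative subharmonic functions satisfy the Hardy–Littlewood inequality $y(z)^{1/2}\le Cr^{-2}\int_{B(z,r)}y^{1/2}$. By (4.1), $\int_Oy_n^{1/2}$ is bounded. So the $y_n$ are locally uniformly bounded in $O$. They vanish on $\mathbb U$, so the maximum principle gives $y_n(z)\le C(1-|z|)$ for $z\in\mathbb D$ near the support of $\chi$, uniformly in $n$.

The Poisson integral of $\sigma-\sigma'$ therefore has the same upper bound. Integrating it against $\chi$ on circles tending to $\mathbb U$ gives $\sigma(\chi)\le\sigma'(\chi)$, a contradiction. ∎

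### 4.2 The Revuz measure

**Lemma 6.** *Let $F$ be bounded and continuous, and zero for large $|m|$. Let $\chi\in C(\mathbb U)$. Let $E_\delta$ be events such that, for some fixed $A,\kappa>0$,*
$$\{\omega_\psi(A\delta)\le\kappa\}\subset E_\delta\subset\{|\nu_\delta^\psi|\le1\}.$$
*Then*
$$\lim_{\delta\to0}\frac1{2\pi\xi\delta}\mathbf N\big[F(h)\,\nu^\psi_\delta(\chi);E_\delta\big]=\Pi[F(h)\chi(w)].$$

*Proof.* By (3.2), (2.2) and Fubini's theorem, the quantity on the left equals
$$\mathbf E\int M(du,dw)\,\chi(w)\,\frac1\delta\int_{(u-\delta)^+}^uF(h_t)\mathbf 1\{\psi_t\in E_\delta\}\,dt.$$
The inner average tends to $F(h_u)$, by continuity and (2.3). It is bounded. It vanishes unless $u$ lies between the first visit of $m_t$ to a fixed bounded interval and one capacity unit after the last visit. Dominated convergence applies. ∎

**Proposition 7.** $\Pi(dh,dw)=(2\pi\xi)^{-1}\mu_h(dw)\,\rho(dh)$.

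*Proof.* Let $k$ be a real harmonic polynomial. The pairing $(h,k)_\nabla=\frac1{2\pi}\int_{\mathbb D}\nabla h\cdot\nabla k$ extends to all harmonic $h$ as a linear function of finitely many Taylor coefficients. The Cameron–Martin formula says that the image of $\mathbf N$ under $\psi\mapsto\psi+k$ is $J_k\mathbf N$, where
$$J_k(h)=\exp\big((h,k)_\nabla-\tfrac12(k,k)_\nabla-\xi k(0)\big).$$

Take $O,\chi,\varepsilon$ as in Lemma 5, and take $b>\sup_Ok$. Choose $\kappa\le\min(\kappa_0/4,1/2)$ so that $k\le b$ within distance $\kappa$ of $O$. Put
$$\delta'=e^{\xi b}\delta,\qquad A=2e^{\xi(|b|+\sup_{\mathbb D}|k|)},\qquad E_\delta=\{\omega_\psi(A\delta)\le\kappa\}.$$
On $E_\delta$, both $\nu^\psi_\delta$ and $\nu^{\psi+k}_{\delta'}$ have mass at most $2\kappa$.

Still on $E_\delta$, let $z\in O\cap\mathbb D\cap\partial V_\delta(\psi)$. Then $\mathsf d_\psi(z)=\delta$, and nearly minimizing paths from $z$ stay in $\{k\le b\}$. Weyl scaling gives $\mathsf d_{\psi+k}(z)\le\delta'$, so $z\notin V_{\delta'}(\psi+k)$. By Lemma 5,
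$$\nu_\delta^\psi(\chi)\le\nu_{\delta'}^{\psi+k}(\chi)+\varepsilon\big(|\nu_\delta^\psi|+|\nu_{\delta'}^{\psi+k}|\big)\quad\text{on }E_\delta.$$

Let $F\ge0$ be continuous and zero for large $|m|$, with $F$ and $FJ_k$ bounded. Multiply the inequality by $F(h+k)/\delta$ and integrate over $E_\delta$ against $\mathbf N$. In the terms involving $\psi+k$, change variables by Cameron–Martin. Lemma 6 applies to every term, because adding $k$ changes lengths by a bounded factor. Letting $\delta\to0$ and then $\varepsilon\to0$ gives
$$\Pi[F(h+k)\chi(w)]\le e^{\xi b}\,\Pi[F(h)J_k(h)\chi(w)].$$

By fine partitions of unity on $\mathbb U$ and monotone convergence, for all nonnegative continuous $F$ and $\chi$,
$$\Pi[F(h+k)\chi(w)]\le\Pi\big[F(h)J_k(h)e^{\xi k(w)}\chi(w)\big].\tag{4.2}$$
Now apply (4.2) with $-k$, $(FJ_k)(\cdot+k)$ and $e^{\xi k}\chi$ in place of $k$, $F$ and $\chi$. Since $J_k(h+k)J_{-k}(h)=1$, this is the reverse inequality. So (4.2) is an equality.

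Taking $k$ constant shows that $\Pi=\xi^{-1}dm\otimes\Pi^\circ$ for a probability measure $\Pi^\circ$ on pairs $(h^\circ,w)$. Under $\Pi^\circ$, the point $w$ is uniform, by rotation invariance. Taking $k(0)=0$ and $F$ a function of $m$ gives
$$\Pi^\circ\big[e^{(h,k)_\nabla}\mid w\big]=e^{\frac12(k,k)_\nabla-\xi k(w)}.$$
These Laplace transforms determine $\Pi^\circ$. By Girsanov's theorem, $(2\pi)^{-1}\mu_{h^\circ}(dw)\rho_0(dh^\circ)$ has the same $w$-marginal and the same transforms. Since $e^{\xi m}\mu_h=\mu_{h^\circ}$, the proposition follows. ∎

### 4.3 The pathwise identity

Let $\mathcal G$ be the set of fields for which $\omega_\psi(0+)=0$ and the weak limit $\dot\nu^\psi=\lim_{\delta\downarrow0}\delta^{-1}\nu_\delta^\psi$ exists as a finite measure. By Lebesgue's differentiation theorem, (2.2) and (2.3), almost surely $\psi_t\in\mathcal G$ for a.e. $t$. So $\mathbf N(\mathcal G^c)=0$.

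Let $p(h)$ be the probability that $\phi+h-a\log|\cdot|\notin\mathcal G$. Then $p=0$ $\rho$-a.e., and Proposition 7 gives $\Pi[p]=0$.

Fix $t_0>0$, and let $T_v$ be the stopping time at which $\log R_t=\log R_{t_0}+v$. By (F3),
$$\int_0^\infty\mathbf P(\psi_{T_v}\notin\mathcal G)\,dv=\mathbf E\int_{t_0}^\infty p(h_t)\,d\log R_t\le\Pi[p]=0.$$
Thus $\log R_t$ has a finite right derivative at $d\log R_t$-almost every time. By de la Vallée Poussin's theorem, the singular part of a continuous increasing function is carried by the points where its derivative is $+\infty$. So $\log R_t$ is locally absolutely continuous, and
$$M(dt,dw)=\dot\nu^{\psi_t}(dw)\,dt.$$

On $\mathcal G$, the measure $\dot\nu^\psi$ is determined by $\psi$ on $\{r<|z|<1\}$, for every $r<1$. The germ σ-field of a Dirichlet GFF at $\mathbb U$ is trivial. So $\dot\nu^\psi$ agrees $\mathbf N$-a.e. with a function $\dot\nu_h$ of $h$ alone.

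By (3.1), $\Pi=(2\pi\xi)^{-1}\dot\nu_h(dw)\rho(dh)$. Comparing with Proposition 7 gives $\dot\nu_h=\mu_h$ for $\rho$-a.e. $h$. This proves Theorem 1(a). ∎

## 5. Proof of Theorem 1(b)–(d)

**(b)** Insert (a) into Lemma 3 and apply Itô's formula. This shows that $F(h_t)-\int^t\mathcal L_0F(h_s)ds$ is a continuous local martingale. The law of $h_1$ is equivalent to $\rho$. Conditioning on $h_1$ therefore gives the statement for $\rho$-a.e. initial condition.

**(c)** By (3.1) and the Markov property,
$$\rho P_s=2\pi\xi\int_s^\infty\mathrm{Law}(h_t)\,dt.$$
This is the first claim. It makes $(P_t)$ a contraction semigroup on $L^1(\rho)$. The semigroup is strongly continuous: for bounded continuous integrable $F\ge0$, use path continuity and Scheffé's lemma, and then extend by density.

For each cylinder function there is a compact set $K\subset\mathbb D$ such that
$$e^{\xi m}|\mathcal L_0F(h)|\le C|\mu_{h^\circ}|\,(1+\sup_K|h^\circ|).\tag{5.1}$$
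The right side is in $L^1(\rho_0)$, because $|\mu_{h^\circ}|\in L^2(\rho_0)$ when $2\xi^2<1$.

If $F$ is admissible, then on its support $m$ lies in an interval of bounded length centered at a Gaussian linear function of $h^\circ$. So $F,\mathcal L_0F\in L^1(\rho)$. The local martingale in (b) is then a true martingale for $\rho$-a.e. initial condition. Hence $P_tF-F=\int_0^tP_s\mathcal L_0F\,ds$, which gives the second claim.

**(d)** Stationarity is (2.1), and the law is (3.1) at $t=1$. With $t=e^u$ we have $\mu_{h_t}dt=\mu_{\hat h_u}du$. So (b) gives the martingale problem for $\mathcal L_{1/\xi}$.

The integral $\int Le^{-\lambda L}dm=1/(2\xi\lambda)$ does not depend on $h^\circ$. By (5.1), it follows that $\mathcal L_{1/\xi}F\in L^1(\varpi)$. Taking expectations in the martingale problem gives $\int\mathcal L_{1/\xi}F\,d\varpi=0$. ∎

Theorem 1 contains (1.2). For admissible $F$, (2.1) gives $\mathbf EF(h_t)\to0$ both as $t\to0$ and as $t\to\infty$. Therefore
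$$\int\mathcal L_0F\,d\rho=2\pi\xi\,\mathbf E\int_0^\infty\mathcal L_0F(h_t)\,dt=0.$$

## 6. Proof of Theorem 2

Now let $\gamma\in(0,2)$ and $\alpha<Q$ be arbitrary, and put
$$q=Q-\gamma>0,\qquad\zeta=q/\xi.$$
We show that, for a free-boundary field, the area of depth about $\ell$ swallowed within time $s\ell$ scales essentially like $s^\zeta$. Swallowed area is additive in time, which forces $\zeta=1$.

Let $\tau_\psi(z)=\sup\{\delta:z\in V_\delta(\psi)\}$ be the time at which $z$ is swallowed. Equivalently, it is the supremum, over paths from $z$ to $0$, of the minimum of $\mathsf d_\psi$ on the path. For a constant $\Lambda$, define
$$\Sigma_\psi(\delta,\ell)=\ell^{-d_\gamma/2}\,\mathcal A_\psi\big\{z:\tau_\psi(z)\le\delta,\ \ \ell\le\mathsf d_\psi(z)-\tau_\psi(z)\le\Lambda\ell\big\}.$$
Running the growth for time $\delta$ restricts to $\{\tau>\delta\}$ and subtracts $\delta$ from both $\mathsf d$ and $\tau$. So for the cone, and for growth from the boundary,
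$$\Sigma_{\psi_t}(\ell,\ell)=\sum_{i=0}^{n-1}\Sigma_{\psi_{t+i\ell/n}}(\ell/n,\ell).\tag{6.1}$$

Let $\mathbb P$ be the law of $\psi=\phi+h^\circ+m-a\log|\cdot|$, with $h^\circ\sim\rho_0$ and $m$ an independent standard Gaussian.

**Proposition 8.** *Every set of fields of positive $\mathbb P$-probability contains a set $S$ of positive probability with the following property. There are $\Lambda$, $c>0$ and constants $C_p$ such that, for all $s\in(0,1]$:*

*(i) for $0<p<\zeta$, we have $\limsup_{\ell\to0}\mathbb E[\Sigma_\psi(s\ell,\ell);S]\le C_ps^p$;*

*(ii) if $0\le w_\ell(\psi)\le1$ and $w_\ell\to1$ in probability on $S$, then $\liminf_{\ell\to0}\mathbb E[w_\ell\,\Sigma_\psi(s\ell,\ell);S]\ge cs^\zeta$.*

### 6.1 Theorem 2 from Proposition 8

Consider the growth in either part of the theorem. Let $\mathbb Q$ be the product of its law with Lebesgue measure on a bounded time interval. Suppose that the $\mathbb Q$-law of $\psi_t$ is not singular with respect to $\mathbb P$.

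Then, on a set of positive probability, this law equals $\varrho\,d\mathbb P$ with $K^{-1}\le\varrho\le K$. Choose $S$ inside that set by Proposition 8. Let $\mathcal T$ be the set of pairs (sample, time in the interval) with $\psi_t\in S$.

Fix $n$. Let $\mathcal T_\ell$ be the set of pairs whose time translates by $i\ell/n$, for $0\le i<n$, all lie in $\mathcal T$. Translation is continuous in $L^1$, so $\mathbb Q(\mathcal T_\ell)\to\mathbb Q(\mathcal T)$. On the $i$-th translate of $\mathcal T_\ell$, the law of $\psi_t$ is therefore $w_{\ell,i}\,\varrho\,\mathbf 1_S\,d\mathbb P$, with $w_{\ell,i}$ as in (ii).

Integrate (6.1) over $\mathcal T_\ell$ and let $\ell\to0$. This gives
$$c\le K^2C_p\,n^{1-p}\qquad\text{and}\qquad c\,n^{1-\zeta}\le K^2C_p.$$
Letting $n\to\infty$ gives $p\le1\le\zeta$ for every $0<p<\zeta$. Hence $\zeta=1$, that is, $\gamma/d_\gamma=Q-\gamma$.

The left side is increasing in $\gamma$ [DG, Proposition 1.7], and the right side is strictly decreasing. They agree at $\gamma=\sqrt{8/3}$, where $d_\gamma=4$. So $\gamma=\sqrt{8/3}$.

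For every other $\gamma$, the time-integrated law of $\psi_t$ is thus singular with respect to $\mathbb P$. Since $\phi_t$ is an independent Dirichlet GFF, the time-integrated law of $h_t$ is singular with respect to $\rho_0\otimes dm$. This proves (b).

For the cone, (2.1) shows that $\int_1^2\mathrm{Law}(h_t)dt$ is the law of $h_1$ plus an independent constant that has a density. If the law of $h_1^\circ$ had an absolutely continuous part, this measure would have one too. The law of $h^\circ_t$ does not depend on $t$, so (a) follows. ∎

### 6.2 Coordinates for Proposition 8

Take finitely many Möbius maps $\mathbb H\to\mathbb D$ sending $2i$ to $0$, such that the images of $[-\frac14,\frac14]\times(0,\frac1{4e}]$ cover a neighborhood of $\mathbb U$ in $\mathbb D$.

In each chart, the transformed field on the unit half-disk $\mathbb D^+$ is $\Psi$ plus a bounded continuous function. Here $\Psi$ is the Neumann GFF with covariance $-\log|z-z'|-\log|z-\bar z'|$ on $\mathbb D^+$. Choose $S$ so that, on $S$, these functions are bounded by a deterministic constant. On $S$, lengths and areas for $\psi$ and $\Psi$ then agree up to a deterministic factor $C_1\ge1$.

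For $|x|\le\frac14$ and $u\ge1$, use semicircle averages to define
$$X_u=\Psi_{e^{-u}}(x)-Qu,\qquad\Psi^{x,u}=\Psi(x+e^{-u}\cdot)-\Psi_{e^{-u}}(x)\quad\text{on }\mathbb D^+.$$
The process $X_u$ has the law of $B_{2u}-Qu$, with $B$ a standard Brownian motion. It is independent of the lateral part of $\Psi$ about $x$ (the field minus its semicircle averages), whose law is scale invariant. The field $\Psi^{x,u}$ has the law of $\Psi|_{\mathbb D^+}$ and is independent of $X_u$. Lengths, areas and boundary lengths for $\Psi$ are those for $\Psi^{x,u}$ multiplied by $e^{\xi X_u}$, $e^{\gamma X_u}$ and $e^{\gamma X_u/2}$.

Let
$$W=[-\tfrac18,\tfrac18]\times[\tfrac1{16},\tfrac14],\qquad W'=(-\tfrac14,\tfrac14)\times(\tfrac1{32},\tfrac12),\qquad W_{x,u}=x+e^{-u}W.$$
The boxes $W_{x,u}$ and $W_{x,u+1}$ intersect, and $W'\subset\{e^{-4}<|z|<1\}$. For the field $\Psi^{x,u}$, let

- $Y_u$ be the distance from $W$ to $\partial W'$;
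- $\Delta_u$ be the diameter of $W$ for paths in $W'$;
- $\mathsf A_u$ be the area of $W$;
- $Z_u=\sum_{i\ge0}e^{\xi(X_{u+i}-X_u)}\Delta_{u+i}$.

On $S$ we have
$$C_1^{-1}e^{\xi X_u}Y_u\le\mathsf d_\psi\le C_1e^{\xi X_u}Z_u\qquad\text{on }W_{x,u}.\tag{6.2}$$

By [DFGPS, Propositions 3.1 and 3.9], $Y_u^{-1}$ has all positive moments, and $\Delta_u$ has moments of every order below $4/(\gamma\xi)$. These results are stated for the whole-plane GFF. They transfer by Weyl scaling and Hölder's inequality, since near $\overline{W'}$ the two fields can be coupled to differ by a continuous Gaussian field.

The chaos mass $\mathsf A_u$ has moments of every order below $4/\gamma^2$. Also,
$$\mathbb Ee^{r(X_{u+i}-X_u)}=e^{ir(r-Q)}.$$
This increment is independent of $\Delta_{u+i}$, and $Q<4/\gamma$. So Minkowski's inequality shows that $Z_u$ has moments of every order below $Q/\xi$. In particular, $\mathsf d_\psi$ is finite.

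Finally, fix a closed disk in $\mathbb D$ centered at $0$ that contains the images of all boxes $W_{x,1}$ and all points not covered by the chart rectangles. The function $\tau_\psi$ has a positive infimum on this disk. Shrink $S$ so that this infimum exceeds a deterministic positive constant.

### 6.3 Proof of the upper bound (i)

This part holds for any fixed $\Lambda$. Let $\ell$ be small and work on $S$. A point $z$ counted by $\Sigma_\psi(s\ell,\ell)$ lies, in some chart, in a box $W_{x,n}$ with $n\ge1$ an integer and $x\in\frac18e^{-n}\mathbb Z\cap[-\frac14,\frac14]$. There are $O(e^n)$ such boxes for each $n$.

Some box $W_{x,j}$ with $1\le j\le n$ contains a point where $\mathsf d_\psi\le s\ell$. Otherwise this chain of boxes would give $\tau_\psi(z)>s\ell$. Also $\ell\le\mathsf d_\psi(z)\le(\Lambda+1)\ell$. By (6.2),
$$e^{\xi X_j}Y_j\le Cs\ell,\qquad\ell\le Ce^{\xi X_n}Z_n,\qquad e^{\xi X_n}Y_n\le C\ell.$$
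Put $\Xi=X_n-X_j$. The first two inequalities imply $1\le Cse^{\xi\Xi}Z_n/Y_j$. Hence
$$\mathbb E[\Sigma_\psi(s\ell,\ell);S]\le Cs^p\ell^{-d_\gamma/2}\sum_{1\le j\le n}e^n\,\mathbb E\Big[e^{\gamma X_n}\mathsf A_n\Big(\frac{e^{\xi\Xi}Z_n}{Y_j}\Big)^p;\ e^{\xi X_n}\le\frac{C\ell}{Y_n}\Big].\tag{6.3}$$

Write $n=j+i$. The vector $(\Xi,\mathsf A_n,Z_n,Y_j,Y_n)$ is a function of $\Psi^{x,j}$. So it is independent of $X_j$, and its law depends only on $i$.

The weight $e^{j+\gamma X_j/2}$ has mean one and changes the law of $X_j$ to $N(-qj,2j)$. The sum over $j\ge1$ of these Gaussian densities is bounded. Therefore
$$\sum_{j\ge1}e^j\,\mathbb E[e^{\gamma X_j};X_j\le y]\le Ce^{\gamma y/2}.$$
Apply this conditionally, with $y=\xi^{-1}\log(C\ell/Y_n)-\Xi$. Since $\gamma/(2\xi)=d_\gamma/2$, the right side of (6.3) is at most
$$Cs^p\sum_{i\ge0}e^i\,\mathbb E\big[e^{\theta\Xi}\mathsf A_nZ_n^pY_j^{-p}Y_n^{-d_\gamma/2}\big],\qquad\theta=\frac\gamma2+p\xi,\tag{6.4}$$
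where now $j=1$ and $n=1+i$.

For $i\ge4$, split $\Xi=(X_{j+4}-X_j)+(X_n-X_{j+4})$. The second increment is independent of all the other factors. Those factors involve only the lateral part, the increments of $X$ on $[j,j+4]$, and its increments after $n$.

Their product has mean bounded uniformly in $i$, by Hölder's inequality. Indeed, only $\mathsf A_n$ and $Z_n^p$ lack some moments, and
$$\frac{\gamma^2}4+\frac{p\xi}Q<\frac{\gamma^2}4+1-\frac\gamma Q<1.$$
The same estimate covers $i<4$. So the $i$-th term of the sum in (6.4) is at most
$$Ce^{i(1+\theta^2-Q\theta)}=Ce^{i(\theta-\gamma/2)(\theta-2/\gamma)}.$$
The condition $0<p<\zeta$ is exactly $\gamma/2<\theta<2/\gamma$. The series converges, which proves (i). ∎

### 6.4 Proof of the lower bound (ii)

Use one chart. Let $\mathcal B$ be the quantum boundary length of $\Psi$, normalized to have Lebesgue intensity on $[-1,1]$. By Girsanov's theorem,
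$$\mathbb E\int_{-1/4}^{1/4}F(\psi,x)\,\mathcal B(dx)=\int_{-1/4}^{1/4}\hat{\mathbb E}_x[F(\psi,x)]\,dx,$$
where under $\hat{\mathbb P}_x$ the field $\Psi$ on $\mathbb D^+$ is shifted by $-\gamma\log|\cdot-x|$.

Under $\hat{\mathbb P}_x$, the process $X_u$ has the law of $B_{2u}-qu$, and the lateral part is unchanged. At a finite stopping time $u$ of $X$, given the past of $X$, the field $\Psi^{x,u}$ has a fixed law: that of the free field on $\mathbb D^+$ plus $-\gamma\log|\cdot|$.

Choose $C_2\ge e^\xi$ so large that each of the following events for $\Psi^{x,u}$ has probability at least $3/4$ under this law.

- **Neck.** The half-annulus $\{e^{-1}<|z|<1\}$ contains a path joining its two real boundary segments whose length, for the lateral part alone, is at most $C_2e^{-\xi(1+Q)}$.
- **Bubble.** We have $Y_u,\mathsf A_u\ge1/C_2$ and $Z_u\le C_2$, and $[-1,1]$ has boundary length at most $C_2$.

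Such a $C_2$ exists. Chains of boxes descending to $\pm\frac12$ give a neck path of finite length. The variable $Z_u$ and the boundary length are finite because the drift $-q$ is negative.

Put $C_3=C_1C_2$ and $\Lambda=2C_3^2$. Define levels $y_0,y_1$ by
$$e^{\xi y_0}=s\ell/C_3,\qquad e^{\xi y_1}=2C_3\ell.$$
Then $y_1-y_0\ge2$. Let $T$ be the first $u\ge1$ with $X_u\le y_0$, and let $T'$ be the first later time with $X_u=y_1$. Let $E_\ell(x)$ be the event that:

1. $X_1>y_0$, $|X_u-y_0|\le1$ on $[T,T+1]$, and $T'<\infty$;
2. the neck event holds at $T$, and the bubble event holds at $T'$.

The process $B_{2u}-qu$ climbs a height $b$ with probability $e^{-qb}$. So for small $\ell$, condition 1 has probability at least $ce^{-q(y_1-y_0)}=c's^\zeta$. Given condition 1, each of the two events in condition 2 has probability at least $3/4$. For the neck this is because the lateral part is independent of $X$, and for the bubble it is the strong Markov property. Hence
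$$\liminf_{\ell\to0}\hat{\mathbb P}_x(E_\ell(x))\ge c's^\zeta/2.\tag{6.5}$$

**The event produces swallowed area.** On $E_\ell(x)\cap S$, the radial part of $\Psi^{x,T}$ is bounded by $1+Q$ on the half-annulus. So the neck path has $\psi$-length at most $s\ell$. Since $T'\ge T+1$, it separates $W_{x,T'}$ from the target $2i$. Thus $\tau_\psi\le s\ell$ on this box. By (6.2), $2\ell\le\mathsf d_\psi\le\Lambda\ell$ there.

The whole box is therefore counted by $\Sigma_\psi(s\ell,\ell)$. Its area is at least $c\ell^{d_\gamma}$. It lies above the interval $I_x=(x-e^{-T'},x+e^{-T'})$, and $\mathcal B(I_x)\le C\ell^{d_\gamma/2}$. These constants do not depend on $s$.

Let $\mathcal E_\ell=\{x\in[-\frac14,\frac14]:E_\ell(x)\text{ holds}\}$. Any compact subset of $\mathcal E_\ell$ has a finite cover by intervals $I_x$ with overlap at most two. The corresponding boxes also have overlap at most two. By inner regularity,
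$$\Sigma_\psi(s\ell,\ell)\ge c\,\mathcal B(\mathcal E_\ell)\qquad\text{on }S.\tag{6.6}$$

**The event is asymptotically independent of $S$.** Fix $u$. As $\ell\to0$, we have $\hat{\mathbb P}_x(T\le u)\to0$. So, up to an error of vanishing probability, $E_\ell(x)$ is determined by $\Psi$ on $x+e^{-u}\mathbb D^+$. The germ σ-field of the Neumann GFF at a boundary point is trivial. Backward martingale convergence then gives
$$\hat{\mathbb P}_x(S\cap E_\ell(x))-\hat{\mathbb P}_x(S)\,\hat{\mathbb P}_x(E_\ell(x))\to0.$$
With (6.5) and Fatou's lemma, this yields
$$\liminf_{\ell\to0}\mathbb E[\mathcal B(\mathcal E_\ell);S]\ge\tfrac12c's^\zeta\,\mathbb E\big[\mathcal B([-\tfrac14,\tfrac14]);S\big].$$
The last expectation is positive. Since $\mathcal B(\mathcal E_\ell)\le\mathcal B([-\frac14,\frac14])\in L^1$, inserting $w_\ell$ changes the expectation on the left by $o(1)$. Together with (6.6), this proves (ii). It completes the proofs of Proposition 8 and Theorem 2. ∎
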